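\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\rcd}{\mathsf{RCD}}
\newcommand{\be}{\mathsf{BE}}
\newcommand{\sfd}{\mathsf d}
\newcommand{\di}{\mathrm{d}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lip}{lip}
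\DeclareMathOperator{\supp}{supp}

\title{Distributional and synthetic Ricci curvature lower bounds\\ for Geroch--Traschen metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare distributional and synthetic Ricci curvature lower bounds on complete weighted manifolds whose metric tensor lies in the Geroch--Traschen class, with a $W^{1,2}_{\loc}$ weight that is locally bounded from below. The distributional bound holds if and only if the space is $\cd(K,N)$ and the Riemannian volume equals the Hausdorff measure. The latter condition is automatic for surfaces and cannot be omitted in any higher dimension.
\end{abstract}

\tableofcontents

\section{Introduction}
Consider a connected smooth manifold $M$ of dimension $n\geq 2$, without boundary, with a Riemannian metric $g$ and a measure $\mu=e^{-V}\vol_g$. In local coordinates, the tensor $\Ric_{\mu,\infty}=\Ric+\Hess V$ reads
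\begin{equation}\label{eq:ric}
(\Ric_{\mu,\infty})_{ij}=\partial_k\Gamma^k_{ij}-\partial_i\Gamma^k_{kj}+\partial_i\partial_jV+\Gamma^k_{ij}\Gamma^l_{lk}-\Gamma^k_{jl}\Gamma^l_{ik}-\Gamma^k_{ij}\partial_kV .
\end{equation}
For $N\in(n,\infty)$, the Bakry--\'Emery $N$-Ricci tensor is
\begin{equation}\label{eq:ricN}
\Ric_{\mu,N}=\Ric_{\mu,\infty}-\frac{1}{N-n}\,\di V\otimes \di V .
\end{equation}
As usual, a lower bound on $\Ric_{\mu,n}$ means that $V$ is constant and that $\Ric$ satisfies the bound.

For non-smooth $g$ and $V$, the inequality $\Ric_{\mu,N}\geq Kg$ can be read in two ways. The \emph{distributional} approach interprets \eqref{eq:ric} term by term. Its natural setting is the class of Geroch and Traschen \cite{GT}, given by
\begin{equation}\label{eq:GT}
g,\ g^{-1}\in L^\infty_{\loc},\qquad g\in W^{1,2}_{\loc}.
\end{equation}
The \emph{synthetic} approach asks that the metric measure space $(M,\sfd_g,\mu)$ satisfy the condition $\cd(K,N)$ of Sturm \cite{St06} and Lott--Villani \cite{LV}, or its Riemannian refinement $\rcd(K,N)$ \cite{AGSduke,Gi}. For a merely measurable $g$, one uses the distance of De Cecco--Palmieri \cite{DCP} and Norris \cite{No},
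\begin{equation}\label{eq:dist}
\sfd_g(x,y)=\sup\{f(x)-f(y):\ f \text{ locally Lipschitz},\ |\nabla f|_g\leq 1 \text{ a.e.}\}.
\end{equation}

Kunzinger, Oberguggenberger and Vickers \cite{KOV22} obtained the synthetic bound from the distributional one for $C^1$ metrics on compact manifolds. Kunzinger, Ohanyan and Vardabasso \cite{KOV24} did so for locally Lipschitz metrics. The most general result so far is due to Mondino and Ryborz \cite{MR}: for $g,V\in C^0\cap W^{1,2}_{\loc}$, the condition $\cd(K,N)$ is equivalent to the distributional bound together with a volume growth condition. In \cite[Rem.\;7.4]{MR} they ask whether the equivalence extends to the whole class \eqref{eq:GT}. Ryborz \cite{Ry25} then showed that, for $n\geq3$, a Geroch--Traschen metric need not even induce an infinitesimally Hilbertian space.

Our two theorems answer this question. We write $\hh^n$ for the $n$-dimensional Hausdorff measure of $\sfd_g$.

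\begin{maintheorem}[see Theorems \ref{thm:RCDtoD} and \ref{thm:DtoRCD}]\label{main1}
Let $g$ be a Geroch--Traschen metric on $M$ such that $(M,\sfd_g)$ is complete. Let $V\in W^{1,2}_{\loc}(M)$ be locally bounded from below, and set $\mu=e^{-V}\vol_g$. For $K\in\R$ and $N\in[n,\infty]$, the following are equivalent:
\begin{itemize}
\item[$\mathrm{(i)}$] $\Ric_{\mu,N}\geq Kg$ in the distributional sense.
\item[$\mathrm{(ii)}$] $(M,\sfd_g,\mu)$ is a $\cd(K,N)$ space and $\vol_g=\hh^n$.
\item[$\mathrm{(iii)}$] $(M,\sfd_g,\mu)$ is an $\rcd(K,N)$ space and $\vol_g=\hh^n$.
\end{itemize}
\end{maintheorem}

\begin{maintheorem}[see Propositions \ref{prop:auto} and \ref{prop:example}]\label{main2}
The identity $\vol_g=\hh^n$ holds if the Geroch--Traschen metric $g$ is continuous, or belongs to $W^{1,p}_{\loc}$ for some $p>n-1$. In particular, it always holds if $n=2$.

For every $n\geq3$ there is a Geroch--Traschen metric $g\in W^{1,n-1}_{\loc}$ on $\R^n$ such that $\sfd_g$ is the Euclidean distance and $\vol_g$ is a constant multiple of Lebesgue measure, but whose distributional Ricci tensor is not bounded below by $Kg$ for any $K\in\R$.
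\end{maintheorem}

Thus the implication from distributional to synthetic bounds is valid in the full Geroch--Traschen class. The converse, without further conditions, is valid exactly in dimension two. In higher dimension, no property of the metric measure space alone can characterise the distributional bound.

\begin{remark}[On the unweighted case]
For $V=0$ and $N=n$, Theorem \ref{main1} says that $\Ric\geq Kg$ in distributions if and only if $(M,\sfd_g,\vol_g)$ is a non-collapsed $\rcd(K,n)$ space in the sense of \cite{DPG}.
\end{remark}

\begin{remark}[On the volume growth]
No growth condition appears in $\mathrm{(i)}$. Picerni \cite{Pi} recently proved that this condition is redundant in the characterisation of $\rcd$ spaces by the Bochner inequality; together with \cite{MR}, this removes it for continuous $g$ and $V$. Lemma \ref{lem:growth} uses the same argument, and we claim no novelty for it.
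\end{remark}

\begin{remark}[On the weight]
The weight may be discontinuous and unbounded from above; see Remark \ref{rem:cones} for an example. We do not know whether the local lower bound on $V$, that is, the local boundedness of the density of $\mu$, can be dropped.
\end{remark}

\begin{remark}[On the exponent $n-1$]
The role of this exponent in first order calculus is known. Counterexamples in $W^{1,n-1}_{\loc}$ are given in \cite{Ry25}, and surfaces are treated in \cite{Ry26}, which also reports independent work of Zhong \cite{Zh} on the threshold. We include a short proof of the first half of Theorem \ref{main2} only for completeness. The example in the second half uses thin shortcuts, in the spirit of \cite{St97,Ry25}.
\end{remark}

\textbf{Main ingredients in the proof and organisation of the paper.}
Both implications go through the Bochner inequality $\be(K,N)$. The distributional bound gives this inequality for smooth functions (Section \ref{sec:bochner}), whereas $\be(K,N)$ concerns the domain of the Laplacian. The main difficulty is to pass from one to the other. We do this by proving that the resolvent maps smooth functions to Lipschitz functions. Lipschitz regularity plays a similar role for the almost smooth spaces of \cite{Ho,HS}.

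Mollifying $g$ and $V$ preserves the curvature bound up to an error which is small in $L^1$ only (Section \ref{sec:dist}). In the Bochner formula for the linear equation, this error is multiplied by the squared gradient of the solution and cannot be absorbed. On the mollified manifold, we therefore solve a quasilinear equation whose flux equals $\nabla v$ where $|\nabla v|\leq L$ and saturates above this level. In the Bochner formula we pair the flux with a second bounded vector field, so that the error is multiplied by an almost bounded quantity. The resulting estimate shows that the saturation is inactive in the limit. Hence the limit solves the linear equation and is $L$-Lipschitz (Proposition \ref{prop:lip}). Testing a differentiated equation with functions of the gradient is classical \cite{LU}; the point here is that saturation allows for $L^1$ errors in the curvature.

Section \ref{sec:first} relates the identity $\vol_g=\hh^n$ to the Cheeger energy. In Section \ref{sec:RCDtoD} we recover the tensor inequality from $\be(K,N)$ by testing with quadratic polynomials. Section \ref{sec:DtoRCD} contains the opposite implication and the proof of Theorem \ref{main2}. No result of \cite{MR} is used.

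\subsection*{Notation}
Throughout, $g$ and $V$ satisfy the assumptions of Theorem \ref{main1}. In a chart we write $\mu=m\,\di x$, where $m=e^{-V}\sqrt{\det g}$. The measure $\mu$ is Radon and has the same null sets as the Lebesgue measure $\mathcal L^n$. Spaces such as $L^p_{\loc}$ and $W^{1,2}_{\loc}$ refer to $\mathcal L^n$ in charts. Gradients and pointwise norms refer to $g$ unless stated otherwise, and $B_r(x)$ is a ball for $\sfd_g$. Repeated coordinate indices are summed.

\section{Distributional calculus with a Geroch--Traschen metric}\label{sec:dist}
\subsection{Basic definitions}
Let $\A=L^\infty_{\loc}\cap W^{1,2}_{\loc}$, and let $\A_c$ consist of its compactly supported elements. We use the same symbols for tensors and densities with such coefficients. A sequence \emph{converges in $\A$} if it is locally uniformly bounded and converges in $W^{1,2}_{\loc}$. In $\A_c$ we also require the supports to lie in a fixed compact set. By dominated convergence, products and compositions with smooth functions respect this convergence. Every element of $\A$ is the limit of its mollifications.

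We have $g,g^{-1},m\in\A$ and $\log m\in W^{1,2}_{\loc}$, but $1/m$ may be unbounded. To divide by $m$ we use the cut-off functions $\theta_k=\min\{1,(k+1-V)_+\}$. By the chain rule,
\begin{equation}\label{eq:theta}
\theta_k/m\in\A,\qquad \theta_k\to1 \ \text{ in }\A\ \text{ as }k\to\infty.
\end{equation}

Put $a=(g,V)$. Formula \eqref{eq:ric} has the form
\begin{equation}\label{eq:structure}
\mathcal R[a]:=\Ric_{\mu,\infty}=\partial\big(P(g)\,\partial a\big)+Q(g)(\partial a,\partial a),
\end{equation}
where the linear map $P(g)$ and the bilinear map $Q(g)$ depend smoothly on the positive definite matrix $g$. So the coefficients of $S=\Ric_{\mu,N}-Kg$ are sums of derivatives of $L^2_{\loc}$ functions and of $L^1_{\loc}$ functions. After one integration by parts, the pairing $\langle S(X,Y),\omega\rangle$ is therefore defined for vector fields $X,Y\in\A$ and densities $\omega\in\A$ such that $X\otimes Y\otimes\omega$ has compact support. It depends only on this product, and is continuous under its convergence in $\A_c$. It is also continuous when $g$ and $V$ are mollified at the same time, and hence does not depend on the coordinates.

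\begin{definition}
We say that $\Ric_{\mu,N}\geq Kg$ in the \emph{distributional sense} if $\langle S(X,X),\omega\rangle\geq0$ for all smooth vector fields $X$ and all smooth, compactly supported densities $\omega\geq0$.
\end{definition}

By mollification, the inequality then holds for all $X\in\A$ and $0\leq\omega\in\A_c$. Clearly it implies $\Ric_{\mu,\infty}\geq Kg$.

\subsection{Regularisation}
Let $\rho_\e\geq0$ be a standard mollifier on $\R^n$. The next statement is a form of the commutator lemma of Friedrichs and DiPerna--Lions \cite{DL}. A version for continuous $b$ appears in \cite[Sec.\;2.2]{MR}.

\begin{lemma}\label{lem:comm}
Let $b\in W^{1,2}_{\loc}$ and $h\in L^2_{\loc}$. Let $b^\e$ be smooth, with $b^\e\to b$ in $W^{1,2}_{\loc}$ and $b^\e-b=O(\e)$ in $L^2_{\loc}$. Then
\[
T_\e h:=\partial_k\big(b^\e\,(\rho_\e*h)-\rho_\e*(bh)\big)\to0\quad\text{in }L^1_{\loc}.
\]
\end{lemma}
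\begin{proof}
We have
\[
T_\e h(x)=\partial_kb^\e(x)\,(\rho_\e*h)(x)+\int\big(b^\e(x)-b(x-y)\big)h(x-y)\,\partial_k\rho_\e(y)\,\di y .
\]
For $|y|\leq\e$, the difference $b^\e-b(\cdot-y)$ is $O(\e)$ in $L^2_{\loc}$, while $\|\partial_k\rho_\e\|_{L^1}=O(1/\e)$. Hence the operators $T_\e:L^2_{\loc}\to L^1_{\loc}$ are bounded uniformly in $\e$. For smooth $h$, both $b^\e(\rho_\e*h)$ and $\rho_\e*(bh)$ tend to $bh$ in $W^{1,2}_{\loc}$. The claim follows by density.
\end{proof}

Fix a locally finite atlas $(U_\alpha)$ and a partition of unity $\eta_\alpha\in C_c^\infty(U_\alpha)$. For a tensor $T$, let $T^\alpha_\e$ be its componentwise convolution with $\rho_\e$ in the chart $U_\alpha$, and set $T_\e=\sum_\alpha\eta_\alpha T^\alpha_\e$. On any relatively compact set, $T_\e$ is defined and smooth for small $\e$. Let $\mu_\e=e^{-V_\e}\vol_{g_\e}=m_\e\,\di x$.

\begin{proposition}\label{prop:reg}
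The following hold as $\e\to0$.
\begin{itemize}
\item[$\mathrm{(a)}$] $g_\e\to g$, $g_\e^{-1}\to g^{-1}$ and $m_\e\to m$ in $\A$, and $V_\e\to V$ in $W^{1,2}_{\loc}$.
\item[$\mathrm{(b)}$] If $\chi$ is locally Lipschitz and $|\nabla\chi|\leq c$ a.e., then $|\di\chi_\e|_{g_\e}\leq c+o(1)$ locally uniformly.
\item[$\mathrm{(c)}$] If $\Ric_{\mu,\infty}\geq Kg$ in the distributional sense, there are continuous functions $k_\e\geq0$ with
\[
\mathcal R[(g_\e,V_\e)]\geq(K-k_\e)\,g_\e,\qquad k_\e\to0\ \text{ in }L^1_{\loc}.
\]
\end{itemize}
\end{proposition}
\begin{proof}
Averaging preserves the local ellipticity bounds on $g$ and the local lower bounds on $V$. This gives (a).

For (b), write $\di\chi_\e=\sum_\alpha\eta_\alpha\,\di\chi^\alpha_\e+\sum_\alpha(\chi^\alpha_\e-\chi)\,\di\eta_\alpha$. The second sum tends to zero locally uniformly. For a tangent vector $v$, two applications of Jensen's inequality give
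\[
\sum_\alpha\eta_\alpha|\di\chi^\alpha_\e(v)|\leq c\sum_\alpha\eta_\alpha|v|_{g^\alpha_\e}\leq c|v|_{g_\e}.
\]

For (c), we first work in $U_\alpha$. Apply Lemma \ref{lem:comm} to the components of $b=P(g)$, $b^\e=P(g^\alpha_\e)$ and $h=\partial a$. The quadratic terms of $\mathcal R[a^\alpha_\e]$ and of $\rho_\e*\mathcal R[a]$ both tend to $Q(g)(\partial a,\partial a)$ in $L^1_{\loc}$. Testing the curvature bound with constant vector fields, we obtain
\begin{equation}\label{eq:chart}
\mathcal R[a^\alpha_\e]-\rho_\e*\mathcal R[a]\to0\ \text{ in }L^1_{\loc},\qquad \rho_\e*\mathcal R[a]\geq Kg^\alpha_\e .
\end{equation}
To patch the charts, note that in any smooth coordinates on a subset of $U_\alpha$,
\[
a^\alpha_\e\to a\ \text{ in }W^{1,2}_{\loc},\qquad a^\alpha_\e-a=O(\e)\ \text{ in }L^2_{\loc},\qquad \e\,\partial^2a^\alpha_\e\to0\ \text{ in }L^2_{\loc}.
\]
The last property holds because the operators $h\mapsto\e\,\partial\rho_\e*h$ are uniformly bounded on $L^2$ and tend to zero on smooth functions. For smooth data, $\mathcal R[a]=P(g)\partial^2a+\tilde Q(g)(\partial a,\partial a)$ with a suitable $\tilde Q$. Therefore
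\begin{align*}
\mathcal R[a_\e]-\sum_\alpha\eta_\alpha\mathcal R[a^\alpha_\e]
={}&\sum_\alpha\eta_\alpha\big(P(g_\e)-P(g^\alpha_\e)\big)\partial^2a^\alpha_\e
+P(g_\e)\sum_\alpha\big(\partial^2(\eta_\alpha a^\alpha_\e)-\eta_\alpha\partial^2a^\alpha_\e\big)\\
&+\tilde Q(g_\e)(\partial a_\e,\partial a_\e)-\sum_\alpha\eta_\alpha\tilde Q(g^\alpha_\e)(\partial a^\alpha_\e,\partial a^\alpha_\e).
\end{align*}
The first sum is $O(\e)\cdot o(1/\e)$ in $L^1_{\loc}$. The second contains at most first derivatives of $a^\alpha_\e$, and tends to zero in $L^2_{\loc}$ because $\sum_\alpha\eta_\alpha=1$. The last line tends to zero in $L^1_{\loc}$. Together with \eqref{eq:chart}, this gives $\mathcal R[a_\e]\geq Kg_\e+E_\e$ with smooth tensors $E_\e\to0$ in $L^1_{\loc}$. Take $k_\e=|E_\e|_{g_\e}$.
\end{proof}

\section{A weak Bochner formula}\label{sec:bochner}
For a vector field $X\in\A$, the endomorphism $\nabla X:v\mapsto\nabla_vX$ and the divergence $\dv_\mu X=\partial_iX^i+X^i\partial_i\log m$ belong to $L^2_{\loc}$.

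\begin{proposition}\label{prop:bochner}
For vector fields $X\in\A$ and $Y\in\A_c$,
\begin{equation}\label{eq:bilinear}
\langle\Ric_{\mu,\infty}(X,Y),\mu\rangle=\int\big(\dv_\mu X\,\dv_\mu Y-\tr(\nabla X\circ\nabla Y)\big)\,\di\mu .
\end{equation}
\end{proposition}
\begin{proof}
For smooth data, integrate the Ricci identity
\[
\dv_\mu(\nabla_YX)=Y(\dv_\mu X)+\tr(\nabla X\circ\nabla Y)+\Ric_{\mu,\infty}(X,Y).
\]
In general, apply this to $g_\e,V_\e,X_\e,Y_\e$. Every term on either side of \eqref{eq:bilinear} is the integral of a factor converging boundedly in measure, times at most two factors converging in $L^2$. We may thus let $\e\to0$.
\end{proof}

Let $u\in W^{2,2}_{\loc}$ be locally Lipschitz, so that $\nabla u\in\A$. Write $\Delta u=\dv_\mu\nabla u=\tr\Hess u-\langle\nabla V,\nabla u\rangle$. For $\varphi\in\A_c$, the choice $X=\nabla u$, $Y=\varphi\nabla u$ in \eqref{eq:bilinear} yields
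\begin{equation}\label{eq:gamma2}
\begin{split}
\Gamma_2[u;\varphi]&:=\int\Big(-\frac12\langle\nabla|\nabla u|^2,\nabla\varphi\rangle+\Delta u\,\dv_\mu(\varphi\nabla u)\Big)\di\mu\\
&\phantom{:}=\int\varphi\,|\Hess u|^2\,\di\mu+\langle\Ric_{\mu,\infty}(\nabla u,\nabla u),\varphi\mu\rangle .
\end{split}
\end{equation}
The dimension enters through an elementary identity. For $b\in\R$ and $N\in(n,\infty]$,
\begin{equation}\label{eq:algebra}
\inf_{H\in\R^{n\times n}_{\rm sym}}\Big(|H|^2-\frac1N(\tr H-b)^2\Big)=-\frac{b^2}{N-n}.
\end{equation}
Indeed, it suffices to consider $H=t\,\mathrm{Id}$, and the minimum is attained at $t=-b/(N-n)$. For $N=n$, the infimum is $0$ if $b=0$ and $-\infty$ otherwise.

\section{First order calculus}\label{sec:first}
\subsection{The distance and the Hausdorff measure}
Call a function \emph{admissible} if it competes in \eqref{eq:dist}. Admissible functions are locally equi-Lipschitz in charts, and they include small multiples of Euclidean tent functions. Hence $\sfd_g$ is locally bi-Lipschitz to the Euclidean distance. Admissibility is preserved by finite maxima, finite minima and locally uniform limits. By separability, $\sfd_g(x,\cdot)$ is admissible, and so is every $1$-Lipschitz function $f=\inf_x(f(x)+\sfd_g(x,\cdot))$. Thus the admissible functions are exactly the $1$-Lipschitz functions for $\sfd_g$.

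This property localises. If $f$ is locally Lipschitz on $B_{3r}(x)$ and $|\nabla f|\leq c$ a.e.\ there, with $c>0$, then
\begin{equation}\label{eq:localise}
|f(y)-f(x)|\leq c\,\sfd_g(x,y)\qquad\text{for }y\in B_r(x).
\end{equation}
To see this, note that $\min\{|f-f(x)|/c,\ (2r-\sfd_g(x,\cdot))_+\}$, extended by zero, is admissible.

Fix a vector $v$ in a chart, and consider the functions $\sfd_g(x_i,\cdot)$ for a dense sequence $(x_i)$. By Fubini's theorem, on almost every line parallel to $v$,
\begin{equation}\label{eq:lines}
\sfd_g(x,x+tv)\leq\int_0^t|v|_{g(x+sv)}\,\di s\qquad(t>0).
\end{equation}
The same bound follows for the length distance $\hat\sfd$ induced by $\sfd_g$. So $\hat\sfd(x,\cdot)$ is admissible, and $\hat\sfd=\sfd_g$. By completeness and the Hopf--Rinow theorem, closed balls are compact. We fix $o\in M$ and use the compactly supported functions
\begin{equation}\label{eq:cutoff}
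\chi_j=\min\{1,(2-\sfd_g(o,\cdot)/j)_+\},\qquad|\nabla\chi_j|\leq1/j .
\end{equation}

By Kirchheim's theorems on metric differentiability and area \cite{Ki}, at almost every point $x$ of a chart there is a norm $\|\cdot\|_x$ such that
\begin{equation}\label{eq:kirchheim}
\sfd_g(x,x+v)=\|v\|_x+o(|v|),\qquad \hh^n=\frac{\omega_n}{\mathcal L^n(\{v:\|v\|_x\leq1\})}\,\mathcal L^n .
\end{equation}
Here $\omega_n$ is the volume of the Euclidean unit ball. Consequently, the slope $\lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/\sfd_g(x,y)$ of a Lipschitz function equals the dual norm $\|\di f\|^*_x$ almost everywhere.

The conditions in the next lemma are those appearing in De Giorgi's notion of quasi-Riemannian manifold (see \cite[Sec.\;3]{Ry25}).

\begin{lemma}\label{lem:quasi}
For a.e.\ $x$ we have $\|\cdot\|_x\leq|\cdot|_{g(x)}$. Moreover, the following are equivalent:
\begin{itemize}
\item[$\mathrm{(a)}$] $\vol_g=\hh^n$;
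\item[$\mathrm{(b)}$] $\|\cdot\|_x=|\cdot|_{g(x)}$ for a.e.\ $x$;
\item[$\mathrm{(c)}$] $\lip f=|\nabla f|$ a.e., for every Lipschitz function $f$;
\item[$\mathrm{(d)}$] $\lip f\leq|\nabla f|$ a.e., for every $f\in C_c^\infty(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
The inequality follows by differentiating \eqref{eq:lines} for rational $v$. The density of $\vol_g$ is given by the formula in \eqref{eq:kirchheim} with $|\cdot|_{g(x)}$ in place of $\|\cdot\|_x$. Two nested unit balls have the same volume only if they coincide, so (a) and (b) are equivalent. Clearly (b) implies (c), and (c) implies (d). Finally, apply (d) to functions that are locally linear with rational coefficients. This gives $\|\cdot\|_x^*\leq|\cdot|_{g(x)}$ on covectors for a.e.\ $x$, hence (b).
\end{proof}

\subsection{The Dirichlet form and the Cheeger energy}
Since $m$ is locally bounded, smooth compactly supported vector fields have divergence in $L^2(\mu)$. Hence $\E(u,v)=\int\langle\nabla u,\nabla v\rangle\,\di\mu$ is closable on $C_c^\infty(M)$. Its closure is a Dirichlet form, whose domain we denote by $H^1(\mu)$. The usual chain and product rules hold in $H^1(\mu)$.

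Let $\Delta$ be the generator of $\E$, and set $P_t=e^{t\Delta}$ and $J_\lambda=\lambda(\lambda-\Delta)^{-1}$. These two operators preserve positivity and are contractions on every $L^p(\mu)$. We have $C_c^\infty(M)\subset D(\Delta)$, and on this space $\Delta$ is the operator of Section \ref{sec:bochner}.

\begin{lemma}\label{lem:sobolev}
\begin{itemize}
\item[$\mathrm{(a)}$] If $u\in\A$ and $u,|\nabla u|\in L^2(\mu)$, then $u\in H^1(\mu)$.
\item[$\mathrm{(b)}$] Let $v$ be a function and $\xi$ a $1$-form, both locally bounded, such that in every chart
\begin{equation}\label{eq:ibp}
-\int v\,\partial_i(m\psi)\,\di x=\int\xi_i\,m\psi\,\di x\qquad\text{for all }\psi\in C_c^\infty .
\end{equation}
Then $v$ is locally Lipschitz and $\di v=\xi$.
\item[$\mathrm{(c)}$] Every $u\in H^1(\mu)$ with $|\nabla u|\leq1$ a.e.\ has a $1$-Lipschitz representative.
\end{itemize}
\end{lemma}
\begin{proof}
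For (a), multiply by $\chi_j$ and mollify. In (b), the identity extends to $\psi\in\A_c$. Take $\psi=\zeta\theta_k/m$ with $\zeta\in C_c^\infty$, and let $k\to\infty$ using \eqref{eq:theta}. For (c), note that \eqref{eq:ibp} holds for every $v\in H^1(\mu)$ with $\xi=\di v$. By (b), the truncations of $u$ are admissible, and hence so is $u$.
\end{proof}

The Cheeger energy $\Ch$ is the $L^2(\mu)$-lower semicontinuous envelope of the functional $f\mapsto\frac12\int(\lip f)^2\,\di\mu$ on Lipschitz functions. It can be written as $\Ch(u)=\frac12\int|Du|_w^2\,\di\mu$, where $|Du|_w$ is the minimal weak upper gradient \cite{AGSinv}. A space is \emph{infinitesimally Hilbertian} if $\Ch$ is quadratic. It is $\rcd(K,N)$ if, in addition, it is $\cd(K,N)$.

\begin{proposition}\label{prop:cheeger}
If $\vol_g=\hh^n$, then $\Ch$ has domain $H^1(\mu)$, and $|Du|_w=|\nabla u|$ a.e.\ for all $u\in H^1(\mu)$. In particular, statements $\mathrm{(ii)}$ and $\mathrm{(iii)}$ of Theorem \ref{main1} are equivalent.
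\end{proposition}
\begin{proof}
By Lemmas \ref{lem:quasi}(c) and \ref{lem:sobolev}(a), $2\Ch$ is the envelope of the restriction of $\E$ to Lipschitz functions. As $\E$ is closed and $C_c^\infty(M)$ is a core, $2\Ch(u)=\E(u,u)$, with the same domain. For $u\in C_c^\infty(M)$ we have $|Du|_w\leq\lip u=|\nabla u|$. The $L^2(\mu)$ norms agree, so equality holds a.e. The general case follows by density.
\end{proof}

\subsection{The Bakry--\'Emery condition}
The following theorem was proved in \cite{AGSduke,AGMR,AGSbe} for $N=\infty$. For $N<\infty$ it was proved in \cite{EKS,AMS} for the reduced condition $\rcd^*(K,N)$, which is equivalent to $\rcd(K,N)$ by \cite{CM,Li}.

\begin{theorem}\label{thm:BE}
Let $(X,\sfd,\mu)$ be a complete, separable, infinitesimally Hilbertian metric measure space, with $\mu$ fully supported and finite on bounded sets. Let $K\in\R$ and $N\in(1,\infty]$. The space is $\rcd(K,N)$ if and only if the following three conditions hold:
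\begin{itemize}
\item[$\mathrm{(a)}$] $\int e^{-c\,\sfd(x_0,\cdot)^2}\di\mu<\infty$ for some $c>0$ and $x_0\in X$.
\item[$\mathrm{(b)}$] Every Sobolev function $u$ with $|Du|_w\leq1$ has a $1$-Lipschitz representative.
\item[$\mathrm{(c)}$] The condition $\be(K,N)$ holds: for all $u\in D(\Delta)$ such that $\Delta u$ is Sobolev, and all $0\leq\varphi\in D(\Delta)$ with $\varphi,\Delta\varphi\in L^\infty$,
\begin{equation}\label{eq:BE}
\int\Big(\frac12|\nabla u|^2\Delta\varphi-\varphi\langle\nabla u,\nabla\Delta u\rangle\Big)\di\mu\geq\int\varphi\Big(K|\nabla u|^2+\frac1N(\Delta u)^2\Big)\di\mu .
\end{equation}
\end{itemize}
Here all operators are those of the Cheeger energy. In this case, $|\nabla P_tu|^2\leq e^{-2Kt}P_t|\nabla u|^2$ for every Sobolev function $u$.
\end{theorem}

\section{$\rcd$ implies distributional Ricci curvature lower bounds}\label{sec:RCDtoD}

\begin{theorem}\label{thm:RCDtoD}
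If $(M,\sfd_g,\mu)$ is an $\rcd(K,N)$ space and $\vol_g=\hh^n$, then $\Ric_{\mu,N}\geq Kg$ in the distributional sense.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:cheeger}, the operators in Theorem \ref{thm:BE} are those of $\E$.

\textbf{Step 1.} We claim that, for $u,\varphi\in C_c^\infty(M)$ with $\varphi\geq0$,
\begin{equation}\label{eq:BEsmooth}
\Gamma_2[u;\varphi]\geq\int\varphi\Big(K|\nabla u|^2+\frac1N(\Delta u)^2\Big)\di\mu .
\end{equation}
Apply \eqref{eq:BE} to $u_t=P_tu$ and $\varphi_\lambda=J_\lambda\varphi$. This is allowed, since $\Delta\varphi_\lambda=\lambda(\varphi_\lambda-\varphi)$ is bounded. By the gradient estimate, $|\nabla u_t|$ is bounded uniformly for $t\leq1$. Testing $\Delta u_t$ against $\varphi_\lambda$ times truncations of $\Delta u_t$, we can rewrite the left hand side of \eqref{eq:BE} as
\[
\int\Big(\frac12|\nabla u_t|^2\Delta\varphi_\lambda+\varphi_\lambda(\Delta u_t)^2+\Delta u_t\,\langle\nabla\varphi_\lambda,\nabla u_t\rangle\Big)\di\mu .
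\]
As $t\to0$, we have $u_t\to u$ in $H^1(\mu)$ and $\Delta u_t\to\Delta u$ in $L^2(\mu)$. So the inequality holds with $u$ in place of $u_t$. Since $|\nabla u|^2\in\A_c\subset H^1(\mu)$, the first term then equals $-\frac12\E(|\nabla u|^2,\varphi_\lambda)$. Finally, $\varphi_\lambda\to\varphi$ boundedly and in $H^1(\mu)$ as $\lambda\to\infty$, which gives \eqref{eq:BEsmooth}.

\textbf{Step 2.} Work in a chart, let $S=\Ric_{\mu,\infty}-Kg$, and define distributions $S^{ij}=S^{ji}$ by
\[
\langle S^{ij},\varphi\rangle=\langle S(\nabla x^i,\nabla x^j),\varphi\mu\rangle .
\]
By \eqref{eq:gamma2} and \eqref{eq:BEsmooth}, every polynomial $u$ satisfies
\begin{equation}\label{eq:poly}
\partial_iu\,\partial_ju\,S^{ij}+\Big(|\Hess u|^2-\frac1N(\Delta u)^2\Big)\mu\geq0 .
\end{equation}
The second summand is in $L^1_{\loc}$. Taking $u$ linear, we see that $\xi_i\xi_jS^{ij}$ is a signed Radon measure with non-negative singular part, for each $\xi\in\R^n$. By polarisation, $S^{ij}=s^{ij}\mu+S^{ij}_{\rm sing}$, where the matrix-valued singular measure $S_{\rm sing}$ is positive semidefinite.

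Now take the absolutely continuous part of \eqref{eq:poly} for the countably many rational polynomials of degree at most two. By continuity in the coefficients, at almost every $x$ the inequality
\[
s^{ij}\partial_iu\,\partial_ju+|\Hess u|^2-\frac1N\big(\tr\Hess u-\langle\nabla V,\nabla u\rangle\big)^2\geq0
\]
holds for all polynomials of degree at most two simultaneously. At such a point, $\di u=\xi$ and $\Hess u=(\partial_i\partial_ju-\Gamma^k_{ij}\xi_k)$ can be prescribed independently. If $N>n$, then \eqref{eq:algebra} gives
\[
s^{ij}\xi_i\xi_j\geq\frac{\langle\di V,\xi\rangle^2}{N-n}\qquad\text{for all }\xi .
\]
If $N=n$, it gives $\di V=0$ and $(s^{ij})\geq0$ a.e.; then $V$ is constant.

\textbf{Step 3.} Let $S_N=\Ric_{\mu,N}-Kg$. By Step 2, $\langle S_N(\xi^\sharp,\xi^\sharp),\varphi\mu\rangle\geq0$ for all smooth $1$-forms $\xi$ and all $0\leq\varphi\in C_c^\infty$ in the chart. By mollification, the same is true for $\xi\in\A$ and $0\leq\varphi\in\A_c$. Given a smooth vector field $X$ and $0\leq\zeta\in C_c^\infty$, choose $\xi=X^\flat$ and $\varphi=\zeta\theta_k/m$. Letting $k\to\infty$, we obtain $\langle S_N(X,X),\zeta\,\di x\rangle\geq0$. A partition of unity completes the proof.
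\end{proof}

\section{Distributional Ricci curvature lower bounds imply $\rcd$}\label{sec:DtoRCD}
\subsection{A Lipschitz estimate for the resolvent}

\begin{proposition}\label{prop:lip}
Assume that $\Ric_{\mu,\infty}\geq Kg$ in the distributional sense. If $\lambda>2|K|$ and $f\in C_c^\infty(M)$, then $J_\lambda f$ is bounded and Lipschitz.
\end{proposition}
\begin{proof}
Choose $\ell,E>0$ such that $|\di f|_{g_\e}\leq\ell$ and $\frac\lambda2\int f^2\di\mu_\e\leq E$ for all small $\e$. Set $L=4\ell$. Fix a smooth, concave, non-decreasing function $F:[0,\infty)\to[0,2L]$ with $F(s)=s$ for $s\leq L$.

\textbf{Step 1: the saturated equation.}
Let $j$ be so large that $\supp f\subset B_j(o)$, and put $\Omega_j=B_{3j}(o)$. By Proposition \ref{prop:reg}, we can choose $\e_j\in(0,1/j)$ with the following properties. The objects $g_j,\mu_j,k_j$ corresponding to $\e=\e_j$ are defined near $\overline{\Omega_j}$. The regularisation $\zeta_j$ of the cut-off function \eqref{eq:cutoff} lies in $C_c^\infty(\Omega_j,[0,1])$ and equals $1$ on $B_{j/2}(o)$. Moreover,
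\[
|\di\zeta_j|_{g_j}\leq\frac2j,\qquad\int_{\Omega_j}k_j\,\di\mu_j\leq\frac1j .
\]
Next choose $\delta_j\in(0,1)$ with $\delta_j\int_{\Omega_j}k_j^2\,\di\mu_j\leq j^{-2}$, and set $F_j(s)=(1-\delta_j)F(s)+\delta_js$. Then
\begin{equation}\label{eq:Fj}
\delta_j\leq F_j'(s)\leq\frac{F_j(s)}{s}\leq1,\qquad\min\{s,L\}\leq F_j(s)\leq2L+\delta_js .
\end{equation}
In Steps 1 and 2, all geometric quantities refer to $(g_j,\mu_j)$ and all integrals are over $\Omega_j$.

Let $v_j$ minimise the strictly convex functional
\[
v\mapsto\int\Big(\int_0^{|\nabla v|}F_j(s)\,\di s+\frac\lambda2(v-f)^2\Big)\di\mu_j\qquad\text{on }W^{1,2}_0(\Omega_j).
\]
By truncation, $|v_j|\leq\|f\|_\infty$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\dv_{\mu_j}Z_j=\lambda(v_j-f),\qquad Z_j=\frac{F_j(w_j)}{w_j}\nabla v_j,\qquad w_j=|\nabla v_j| .
\end{equation}
It has smooth coefficients and, by \eqref{eq:Fj}, is uniformly elliptic for each fixed $j$. By the De Giorgi--Nash and Schauder theory for such equations \cite[Ch.\;4]{LU}, $v_j$ and $Z_j$ are smooth in $\Omega_j$. Testing \eqref{eq:EL} with $v_j$ gives
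\begin{equation}\label{eq:energy}
\int\Big(w_jF_j(w_j)+\frac\lambda2v_j^2\Big)\di\mu_j\leq E,\qquad\text{and so}\qquad\delta_j\int w_j^2\,\di\mu_j\leq E .
\end{equation}

\textbf{Step 2: the saturation disappears.} We claim that
\begin{equation}\label{eq:key}
\int\zeta_j^2\,(w_j-L)_+\,\di\mu_j\to0\qquad\text{as }j\to\infty .
\end{equation}
Drop the index $j$ from $v,w,Z,\zeta$. Let $\beta(s)=(1-L/s)_+$ and $e_1=\nabla v/w$. Consider the compactly supported Lipschitz vector field $Y=\zeta^2\beta(w)e_1$. By \eqref{eq:bilinear} for the smooth data $(g_j,\mu_j)$,
\begin{equation}\label{eq:three}
0=\int\Big(Y(\dv_{\mu_j}Z)+\Ric_{\mu_j,\infty}(Y,Z)+\tr(\nabla Y\circ\nabla Z)\Big)\di\mu_j .
\end{equation}
The integrand vanishes a.e.\ on $\{w\leq L\}$, so we work on $\{w>L\}$. There $\lambda(w-\ell)-|K|w\geq\lambda w/4$. Using \eqref{eq:EL}, Proposition \ref{prop:reg}(c) and $\beta\leq1$, we find
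\begin{equation}\label{eq:firsttwo}
\begin{split}
Y(\dv_{\mu_j}Z)+\Ric_{\mu_j,\infty}(Y,Z)&\geq\zeta^2\beta(w)\big(\lambda(w-\ell)-|K|w-k_jF_j(w)\big)\\
&\geq\frac\lambda4\zeta^2(w-L)-k_j(2L+\delta_jw).
\end{split}
\end{equation}
For the third term, complete $e_1$ to an orthonormal basis at the given point, and let $H=(H_{il})$ be the Hessian of $v$ in this basis. Then $\nabla Z=AH$ and $\nabla(\beta(w)e_1)=BH$. Here $A$ and $B$ are the diagonal matrices with the non-negative entries
\[
A_1=F_j'(w),\quad B_1=\beta'(w),\qquad A_l=\frac{F_j(w)}{w},\quad B_l=\frac{\beta(w)}{w}\quad(l\geq2).
\]
Since $H$ is symmetric,
\begin{align*}
\tr(\nabla Y\circ\nabla Z)&=\zeta^2\sum_{i,l}B_iA_lH_{il}^2+2\zeta\beta\sum_lA_lH_{1l}\,\di\zeta(e_l)\\
&\geq\sum_lA_l\big(\zeta^2\beta'H_{1l}^2+2\zeta\beta H_{1l}\,\di\zeta(e_l)\big)\geq-\frac{\beta^2}{\beta'}\,\frac{F_j(w)}{w}\,|\nabla\zeta|^2 .
\end{align*}
In the last step we completed the square and used $A_l\leq F_j(w)/w$. As $\beta^2/\beta'=(w-L)^2/L\leq w^2/L$, the third term is at least $-L^{-1}wF_j(w)|\nabla\zeta|^2$. Insert this and \eqref{eq:firsttwo} into \eqref{eq:three}. By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
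\begin{align*}
\frac\lambda4\int\zeta^2(w-L)_+\di\mu_j&\leq\frac{4E}{Lj^2}+2L\int k_j\,\di\mu_j+\Big(\delta_j\int k_j^2\,\di\mu_j\Big)^{1/2}\Big(\delta_j\int w^2\,\di\mu_j\Big)^{1/2}\\
&\leq\frac{4E}{Lj^2}+\frac{2L+\sqrt E}{j}.
\end{align*}
This proves \eqref{eq:key}.

\textbf{Step 3: passage to the limit.}
Let $\xi_j=\min\{1,L/w_j\}\,\di v_j$, and let $Z_j^\flat$ be the $1$-form dual to $Z_j$ with respect to $g_j$. By \eqref{eq:Fj},
\begin{equation}\label{eq:xi}
|\xi_j|_{g_j}\leq L,\qquad|\xi_j|^2_{g_j}\leq w_jF_j(w_j),\qquad|Z_j^\flat-\xi_j|_{g_j}\leq|\di v_j-\xi_j|_{g_j}=(w_j-L)_+ .
\end{equation}
Along a subsequence, $v_j\to v$ and $\xi_j\to\xi$ weakly$^*$ in $L^\infty_{\loc}$. Recall that $g_j$, $g_j^{-1}$ and the densities $m_j$ of $\mu_j$ converge in $\A$. Hence $|\xi|_g\leq L$ a.e. By \eqref{eq:energy} and weak lower semicontinuity on compact sets, $\int_M(|\xi|^2+\frac\lambda2v^2)\,\di\mu\leq E$.

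For a smooth function $\psi$ compactly supported in a chart, \eqref{eq:key} and \eqref{eq:xi} give
\[
-\int v_j\,\partial_i(m_j\psi)\,\di x=\int\partial_iv_j\,m_j\psi\,\di x=\int(\xi_j)_i\,m_j\psi\,\di x+o(1).
\]
In the limit we obtain \eqref{eq:ibp}. By Lemma \ref{lem:sobolev}, $v$ is $L$-Lipschitz, $\di v=\xi$, and $v\in H^1(\mu)$. In the same way, we may replace $Z_j^\flat$ by $\xi_j$ in the weak form of \eqref{eq:EL} and pass to the limit. This yields
\[
\E(v,\psi)+\lambda\int(v-f)\psi\,\di\mu=0\qquad\text{for all }\psi\in C_c^\infty(M).
\]
Since $C_c^\infty(M)$ is dense in $H^1(\mu)$, we conclude that $v=J_\lambda f$.
\end{proof}

\subsection{The Bochner inequality and its consequences}
In this subsection we assume that $\Ric_{\mu,N}\geq Kg$ in the distributional sense. All operators are those of $\E$, which has not yet been identified with the Cheeger energy.

\begin{proposition}\label{prop:BE}
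The form $\E$ satisfies \eqref{eq:BE}. Moreover, for $f\in H^1(\mu)$ and $t>0$,
\begin{equation}\label{eq:L1}
|\nabla P_tf|\leq e^{-Kt}P_t|\nabla f|\quad\text{a.e.}
\end{equation}
\end{proposition}
\begin{proof}
Let $\lambda>2|K|$ and $f\in C_c^\infty(M)$. Set $u=J_\lambda f$ and $w=|\nabla u|$. By Proposition \ref{prop:lip}, both $u$ and $\Delta u=\lambda(u-f)$ are bounded Lipschitz functions in $H^1(\mu)$.

\textbf{Step 1: second derivatives.}
In a chart, test the equation for $u$ with $\zeta\theta_k/m$, where $\zeta\in C_c^\infty$, and let $k\to\infty$. We get
\[
\partial_i(g^{il}\partial_lu)=G:=\Delta u-g^{il}\partial_lu\,\partial_i\log m\in L^2_{\loc}.
\]
Let $D^s$ denote the difference quotient with step $s$ in a coordinate direction $e$. Then
\[
\partial_i\big(g^{il}(\cdot+se)\,\partial_lD^su\big)=D^sG-\partial_i\big(D^sg^{il}\,\partial_lu\big).
\]
As $\partial u$ is locally bounded and $g\in W^{1,2}_{\loc}$, the right hand side is bounded in $W^{-1,2}_{\loc}$ uniformly in $s$. Caccioppoli's inequality gives $u\in W^{2,2}_{\loc}$.

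Thus \eqref{eq:gamma2} applies to $u$. We integrate by parts in the term containing $\Delta u$ and use the curvature bound with $X=\nabla u$. For $0\leq\varphi\in\A_c$, this gives
\begin{equation}\label{eq:strong}
-\frac12\int\langle\nabla w^2,\nabla\varphi\rangle\,\di\mu\geq\int\varphi\Big(|\Hess u|^2+\frac{\langle\nabla V,\nabla u\rangle^2}{N-n}+\langle\nabla u,\nabla\Delta u\rangle+Kw^2\Big)\di\mu .
\end{equation}
The fraction on the right is omitted if $N\in\{n,\infty\}$.

For $\varphi=\chi_j^2$, the left hand side is at most $\frac12\int\chi_j^2|\Hess u|^2\di\mu+2j^{-2}\int w^2\di\mu$. Hence $|\Hess u|\in L^2(\mu)$. Since $w$ is bounded and $|\nabla w|\leq|\Hess u|$, Lemma \ref{lem:sobolev}(a) shows that $w,w^2\in H^1(\mu)$.

\textbf{Step 2: proof of \eqref{eq:BE}.}
By \eqref{eq:algebra}, the first two terms on the right of \eqref{eq:strong} add up to at least $(\Delta u)^2/N$. The resulting inequality extends to all bounded $0\leq\varphi\in H^1(\mu)$. Indeed, such a function is the $H^1(\mu)$-limit of uniformly bounded, non-negative elements of $\A_c$, obtained by truncating smooth approximations. If $\varphi\in D(\Delta)$, the left hand side equals $\frac12\int w^2\Delta\varphi\,\di\mu$.

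This proves \eqref{eq:BE} for $u=J_\lambda f$ with $f\in C_c^\infty(M)$. When $\varphi$ and $\Delta\varphi$ are bounded, both sides of \eqref{eq:BE} depend continuously on $f\in H^1(\mu)$. Since $J_\lambda H^1(\mu)=\{u\in D(\Delta):\Delta u\in H^1(\mu)\}$, the general case follows.

\textbf{Step 3: proof of \eqref{eq:L1}.}
This is Bakry's argument (see \cite{BGL,Sa}) in resolvent form. Let $w_\sigma=(w^2+\sigma^2)^{1/2}$ for $\sigma>0$. Take $\varphi=\psi/w_\sigma$ in \eqref{eq:strong}, with $0\leq\psi\in\A_c$. We have $|\nabla w_\sigma|\leq|\Hess u|$ and $\langle\nabla u,\nabla\Delta u\rangle\geq\lambda w(w-|\nabla f|)$. Therefore
\[
-\int\langle\nabla w_\sigma,\nabla\psi\rangle\,\di\mu\geq\int\psi\Big((\lambda+K)\frac{w^2}{w_\sigma}-\lambda|\nabla f|\Big)\di\mu .
\]
Letting $\sigma\to0$ and arguing by density, we get
\[
\E(w,\psi)+(\lambda+K)\int w\psi\,\di\mu\leq\lambda\int|\nabla f|\,\psi\,\di\mu\qquad\text{for all }0\leq\psi\in H^1(\mu).
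\]
Choose $\psi=(\lambda+K-\Delta)^{-1}h$ with $0\leq h\in L^2(\mu)$ arbitrary. It follows that
\[
|\nabla J_\lambda f|\leq\lambda(\lambda+K-\Delta)^{-1}|\nabla f| .
\]
By density, this holds for all $f\in H^1(\mu)$. Iterate it $k$ times with $\lambda=k/t$, and let $k\to\infty$. By the spectral theorem, $J_{k/t}^kf\to P_tf$ in $H^1(\mu)$, while the right hand side tends to $e^{-Kt}P_t|\nabla f|$ in $L^2(\mu)$.
\end{proof}

The next lemma rests on the reverse logarithmic Sobolev inequality \cite{BGL}, used as in \cite{Pi}.

\begin{lemma}\label{lem:growth}
If $0\leq h\in L^2(\mu)\cap L^\infty(\mu)$ and $t>0$, then $P_th$ has a Lipschitz representative. Moreover, $\int e^{-c\,\sfd_g(x_0,\cdot)^2}\di\mu<\infty$ for some $c>0$ and $x_0\in M$.
\end{lemma}
\begin{proof}
By scaling, assume $0\leq h\leq1/2$, and write $h_s=P_sh$. For $\sigma\in(0,1/10)$, let $\eta(r)=(r+\sigma)\log(r+\sigma)-\sigma\log\sigma$. Given $0\leq\varphi\in L^1(\mu)\cap L^\infty(\mu)$, we differentiate $s\mapsto\int P_s\varphi\;\eta(h_{t-s})\,\di\mu$ and obtain
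\[
\int\varphi\,\big(P_t\eta(h)-\eta(h_t)\big)\di\mu=\int_0^t\!\!\int\varphi\,P_s\Big(\frac{|\nabla h_{t-s}|^2}{h_{t-s}+\sigma}\Big)\di\mu\,\di s .
\]
By \eqref{eq:L1}, the Cauchy--Schwarz inequality for $P_s$, and $P_s1\leq1$,
\[
e^{2Ks}|\nabla h_t|^2\leq\big(P_s|\nabla h_{t-s}|\big)^2\leq(h_t+\sigma)\,P_s\Big(\frac{|\nabla h_{t-s}|^2}{h_{t-s}+\sigma}\Big).
\]
Convexity gives $\eta(h)\leq\eta(1)h$. Setting $c_t=\int_0^te^{2Ks}\di s$, we conclude that
\[
c_t|\nabla h_t|^2\leq(h_t+\sigma)\big(\eta(1)h_t-\eta(h_t)\big).
\]
Letting $\sigma\to0$ yields $c_t|\nabla h_t|^2\leq h_t^2\log(1/h_t)$. In particular, $h_t$ is Lipschitz by Lemma \ref{lem:sobolev}(c).

The function $r^2\log(1/r)$ is increasing on $(0,3/5)$. Hence $\sqrt{-\log(h_t+\sigma)}$ is $(2\sqrt{c_t})^{-1}$-Lipschitz for every $\sigma\in(0,1/10)$. Now take $h\neq0$ compactly supported. Since $P_t$ is injective, $h_t(x_0)>0$ for some $x_0$. Letting $\sigma\to0$ again, we find
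\[
h_t\geq h_t(x_0)^2\exp\big(-\sfd_g(x_0,\cdot)^2/(2c_t)\big).
\]
As $\int h_t\,\di\mu\leq\int h\,\di\mu<\infty$, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:DtoRCD}
If $\Ric_{\mu,N}\geq Kg$ in the distributional sense, then $\vol_g=\hh^n$ and $(M,\sfd_g,\mu)$ is an $\rcd(K,N)$ space.
\end{theorem}
\begin{proof}
We first identify the slope, following an idea of \cite{AGSbe}. Let $f\in C_c^\infty(M)$. By Lemma \ref{lem:growth}, the function $G_t=e^{-Kt}P_t|\nabla f|$ is continuous and bounded. By \eqref{eq:L1}, $P_tf$ is Lipschitz, and \eqref{eq:localise} gives $\lip P_tf\leq G_t$ everywhere. Thus $\|\di P_tf\|_x^*\leq G_t(x)$ for a.e.\ $x$.

Along a suitable sequence $t\to0$, we have $\di P_tf\to\di f$ and $G_t\to|\nabla f|$ a.e. Hence $\lip f=\|\di f\|^*_x\leq|\nabla f|$ a.e. By Lemma \ref{lem:quasi}, $\vol_g=\hh^n$.

By Proposition \ref{prop:cheeger}, the space is infinitesimally Hilbertian and $2\Ch$ is the form $\E$. Conditions (a), (b) and (c) of Theorem \ref{thm:BE} are then given by Lemma \ref{lem:growth}, Lemma \ref{lem:sobolev}(c) and Proposition \ref{prop:BE}, respectively.
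\end{proof}

Theorem \ref{main1} follows from Proposition \ref{prop:cheeger} and Theorems \ref{thm:RCDtoD} and \ref{thm:DtoRCD}.

\begin{remark}[Removable sets and cones]\label{rem:cones}
It suffices to check the distributional bound outside a closed set $\Sigma$ of zero $2$-capacity, for instance one of locally finite $\hh^{n-2}$-measure. Indeed, given a test density $\omega$, there are smooth functions $\zeta_k\geq0$ that vanish near $\Sigma\cap\supp\omega$ and tend to $1$ in $\A$, and one can test with $\zeta_k\omega$. Removability for $L^\infty$ metrics without Sobolev regularity is studied in \cite{AS}.

As an example, on $\R^n$ with $n\geq3$, let $g=\di r^2+c^2r^2g_{S^{n-1}}$ and $V=-b\log r$, where $b>0$ and $c^{-2}\geq1+b/(n-2)$. Then $\Ric_{\mu,n+b}\geq0$ away from the origin, so Theorem \ref{main1} applies. Here $g$ is discontinuous and $V$ is unbounded near the origin.
\end{remark}

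\subsection{Remarks on the condition $\vol_g=\hh^n$}
We finish with the proof of Theorem \ref{main2}.

\begin{proposition}\label{prop:auto}
If $g$ is continuous, or if $g\in W^{1,p}_{\loc}$ for some finite $p>n-1$, then $\vol_g=\hh^n$.
\end{proposition}
\begin{proof}
Let $x$ be a point at which the expansion in \eqref{eq:kirchheim} holds. In the Sobolev case, assume also that $x$ is a Lebesgue point of $g$ and of $|\partial g|^p$. By Lemma \ref{lem:quasi}, it suffices to prove $|v|_{g(x)}\leq\|v\|_x$ for every $v$. After an affine change of coordinates, we may assume $x=0$, $g(0)=\mathrm{Id}$ and $v=e_1$.

On the cube $C=(-1,1)^n$, the metrics $g_r(y)=g(ry)$ tend to $\mathrm{Id}$ as $r\to0$, either uniformly or in $W^{1,p}(C)$. Let $b_r(s)$ be the essential supremum of $|\di y^1|_{g_r}$ on the slice $C\cap\{y^1=s\}$. These functions are uniformly bounded above and away from zero. Moreover, $b_r\to1$ in $L^1(-1,1)$. In the Sobolev case this follows from Morrey's inequality on the $(n-1)$-dimensional slices and Fubini's theorem.

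The function $f_r(y)=r\int_0^{y^1/r}b_r(s)^{-1}\di s$ satisfies $|\nabla f_r|_g\leq1$ a.e.\ on $rC$. By \eqref{eq:localise}, there is $c>0$, independent of $r$, with $f_r(cre_1)\leq\sfd_g(0,cre_1)$ for small $r$. Dividing by $cr$ and letting $r\to0$ gives $1\leq\|e_1\|_0$.
\end{proof}

\begin{proposition}\label{prop:example}
Let $n\geq3$ and $\kappa>0$. There is a metric $g\in W^{1,n-1}_{\loc}(\R^n)$ with
\[
\mathrm{Id}\leq g\leq e^{n\kappa}\,\mathrm{Id},\qquad\sfd_g(x,y)=|x-y|,\qquad\vol_g=e^{n\kappa/2}\mathcal L^n .
\]
The space $(\R^n,\sfd_g,\vol_g)$ is $\rcd(0,n)$, but there is no $K\in\R$ for which $\Ric\geq Kg$ in the distributional sense.
\end{proposition}
\begin{proof}
Let $(p_k,q_k)_{k\geq1}$ be dense in $\R^n\times\R^n$, with $p_k\neq q_k$, and put $\tau_k=(q_k-p_k)/|q_k-p_k|$. Let $\mathcal C$ be the compact convex set of positive semidefinite symmetric matrices of trace $n$. The matrix $A_k=\frac{n}{n-1}(\mathrm{Id}-\tau_k\otimes\tau_k)$ lies in $\mathcal C$ and annihilates $\tau_k$.

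We define smooth maps $B_k:\R^n\to\mathcal C$ by $B_0=\mathrm{Id}$ and $B_k=(1-\eta_k)B_{k-1}+\eta_kA_k$. Here $\eta_k\in C_c^\infty(\R^n,[0,1])$ equals $1$ on a cylinder $U_k$ with axis $[p_k,q_k]$ and radius $r_k\in(0,1/k)$. We choose it so that
\[
\|B_k-B_{k-1}\|_{W^{1,n-1}(\R^n)}\leq2^{-k},\qquad\mathcal L^n(\supp\eta_k)\leq2^{-k}\mathcal L^n(U_i)\quad\text{for all }i<k .
\]
This is possible because $n-1\geq2$. Indeed, a logarithmic cut-off in the directions orthogonal to $\tau_k$, times a fixed cut-off along $\tau_k$, has arbitrarily small $W^{1,n-1}$ norm and support of arbitrarily small measure.

The limit $B=\lim_kB_k$ belongs to $W^{1,n-1}_{\loc}$ and takes values in $\mathcal C$. It equals $A_k$ on $U_k$ outside a set of measure at most $2^{-k}\mathcal L^n(U_k)$. Set $g=\exp(\kappa B)$. Then $\mathrm{Id}\leq g\leq e^{n\kappa}\mathrm{Id}$ and $\det g=e^{n\kappa}$. In particular, $\sfd_g(x,y)\geq|x-y|$.

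For the reverse inequality, let $f$ be admissible. It is $\Lambda$-Lipschitz for the Euclidean distance, with $\Lambda=e^{n\kappa/2}$. Wherever $B=A_k$, we have $|\partial_{\tau_k}f|\leq|\tau_k|_g=1$ a.e. Averaging over the segments of $U_k$ parallel to the axis, we get
\[
|f(q_k)-f(p_k)|\leq(1+2^{-k}\Lambda)\,|q_k-p_k|+2\Lambda r_k .
\]
By density, $f$ is $1$-Lipschitz for the Euclidean distance. Hence $\sfd_g(x,y)=|x-y|$.

So $(\R^n,\sfd_g,\vol_g)$ is Euclidean space with a rescaled measure, which is $\rcd(0,n)$. On the other hand, $\vol_g=e^{n\kappa/2}\hh^n\neq\hh^n$. By Theorem \ref{thm:DtoRCD}, $g$ satisfies no distributional lower Ricci bound.
\end{proof}

With the constant weight $V=n\kappa/2$, this example induces exactly the same metric measure space as the flat metric with $V=0$. Only the latter satisfies a distributional lower bound.

\addcontentsline{toc}{section}{References}
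\begin{thebibliography}{99}\small
\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino, T.~Rajala. Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure. \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem{AGSinv} L.~Ambrosio, N.~Gigli, G.~Savar\'e. Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below. \emph{Invent. Math.} 195 (2014).
\bibitem{AGSduke} L.~Ambrosio, N.~Gigli, G.~Savar\'e. Metric measure spaces with Riemannian Ricci curvature bounded from below. \emph{Duke Math. J.} 163 (2014).
\bibitem{AGSbe} L.~Ambrosio, N.~Gigli, G.~Savar\'e. Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds. \emph{Ann. Probab.} 43 (2015).
\bibitem{AMS} L.~Ambrosio, A.~Mondino, G.~Savar\'e. Nonlinear diffusion equations and curvature conditions in metric measure spaces. \emph{Mem. Amer. Math. Soc.} 262 (2019).
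\bibitem{AS} G.~Antonelli, G.~Sz\'ekelyhidi. Removability of non-isolated singularities for Einstein metrics and RCD spaces. arXiv:2609.01464.
\bibitem{BGL} D.~Bakry, I.~Gentil, M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{CM} F.~Cavalletti, E.~Milman. The globalization theorem for the curvature-dimension condition. \emph{Invent. Math.} 226 (2021).
\bibitem{DCP} G.~De Cecco, G.~Palmieri. Integral distance on a Lipschitz Riemannian manifold. \emph{Math. Z.} 207 (1991).
\bibitem{DPG} G.~De Philippis, N.~Gigli. Non-collapsed spaces with Ricci curvature bounded from below. \emph{J. \'Ec. polytech. Math.} 5 (2018).
\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989).
\bibitem{EKS} M.~Erbar, K.~Kuwada, K.-T.~Sturm. On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces. \emph{Invent. Math.} 201 (2015).
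\bibitem{GT} R.~Geroch, J.~Traschen. Strings and other distributional sources in general relativity. \emph{Phys. Rev. D} 36 (1987).
\bibitem{Gi} N.~Gigli. On the differential structure of metric measure spaces and applications. \emph{Mem. Amer. Math. Soc.} 236 (2015).
\bibitem{Ho} S.~Honda. Bakry--\'Emery conditions on almost smooth metric measure spaces. arXiv:1804.07043.
\bibitem{HS} S.~Honda, S.~Sun. From almost smooth spaces to RCD spaces. arXiv:2502.20998.
\bibitem{Ki} B.~Kirchheim. Rectifiable metric spaces: local structure and regularity of the Hausdorff measure. \emph{Proc. Amer. Math. Soc.} 121 (1994).
\bibitem{KOV22} M.~Kunzinger, M.~Oberguggenberger, J.~A.~Vickers. Synthetic versus distributional lower Ricci curvature bounds. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 154 (2024).
\bibitem{KOV24} M.~Kunzinger, A.~Ohanyan, A.~Vardabasso. Ricci curvature bounds and rigidity for non-smooth Riemannian and semi-Riemannian metrics. arXiv:2406.06762.
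\bibitem{LU} O.~A.~Ladyzhenskaya, N.~N.~Ural'tseva. \emph{Linear and Quasilinear Elliptic Equations}. Academic Press, 1968.
\bibitem{Li} Z.~Li. The globalization theorem for $\mathrm{CD}(K,N)$ on locally finite spaces. \emph{Ann. Mat. Pura Appl.} 203 (2024).
\bibitem{LV} J.~Lott, C.~Villani. Ricci curvature for metric-measure spaces via optimal transport. \emph{Ann. of Math.} 169 (2009).
\bibitem{MR} A.~Mondino, V.~Ryborz. On the equivalence of distributional and synthetic Ricci curvature lower bounds. arXiv:2402.06486.
\bibitem{No} J.~R.~Norris. Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds. \emph{Acta Math.} 179 (1997).
\bibitem{Pi} M.~Picerni. On the volume growth assumption in the Eulerian definition of RCD spaces. arXiv:2611.22383.
\bibitem{Ry25} V.~Ryborz. The infinitesimal structure of manifolds with non-continuous Riemannian metrics. arXiv:2507.14726.
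\bibitem{Ry26} V.~Ryborz. Infinitesimal Hilbertianity for manifolds with Sobolev regular Riemannian metrics through uniform lower capacity bounds. arXiv:2610.03373.
\bibitem{Sa} G.~Savar\'e. Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\mathrm{RCD}(K,\infty)$ metric measure spaces. \emph{Discrete Contin. Dyn. Syst.} 34 (2014).
\bibitem{St97} K.-T.~Sturm. Is a diffusion process determined by its intrinsic metric? \emph{Chaos Solitons Fractals} 8 (1997).
\bibitem{St06} K.-T.~Sturm. On the geometry of metric measure spaces I, II. \emph{Acta Math.} 196 (2006).
\bibitem{Zh} Zhong. The codimension-one Sobolev threshold for infinitesimal Hilbertianity of low-regularity Riemannian metrics. Preprint, 2026 (as cited in \cite{Ry26}).
\end{thebibliography}
\end{document}
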